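\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse scattering from a cusp with the physical wave]{Sojourn times, the physical scattering matrix, and inverse scattering on negatively curved surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inverse scattering from one cusp of a negatively curved surface of finite area, possibly with elliptic singular points. Isozaki, Kurylev and Lassas recovered surfaces with a cusp from a generalized S-matrix, which records the response to infinitely many exponentially growing incoming waves. Here only the physical incoming wave is used. We first prove that the response to this single wave determines every such surface up to an explicit finite ambiguity: two surfaces respond in the same way if and only if they cover a common surface, with the same degree and with total ramification at the observed cusp. We then prove that, for a generic metric, the physical S-matrix of the cusp, one scalar function of the energy, determines the surface up to isometry. In particular, a generic negatively curved surface with one cusp is determined by its resonances among all such surfaces.
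\end{abstract}

\maketitle

\section{Introduction}

\subsection{Assumptions on the manifold}
Let $(\M,g)$ be a connected orientable 2-dimensional Riemannian orbifold without boundary, called a surface below. We suppose that it is a disjoint union
$$
\M=\K\cup\M_1\cup\cdots\cup\M_\mu,\qquad \mu\ge1,
$$
with the following properties.

\medskip\noindent
{\bf (A-1)} {\it $\K$ is compact, and the finitely many singular points lie in its interior. Near each of them, $\M$ is the quotient of a smooth Riemannian disc by a finite group of rotations.}

\medskip\noindent
{\bf (A-2)} {\it The closures of the cusps $\M_j=(\R/\Z)\times(y_j,\infty)$ are disjoint copies of $(\R/\Z)\times[y_j,\infty)$, on which $g=(dx^2+dy^2)/y^2$.}

\medskip\noindent
{\bf (A-3)} {\it The Gauss curvature $K$ is negative.}

\medskip
Examples are the non-compact quotients $\Gamma\backslash{\bf H}^2$ of finite area, and all their negatively curved perturbations on a compact set.

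\subsection{Inverse scattering from a cusp}
All observations are made in $\M_1$. Let $\chi$ be a smooth function supported in $\M_1$ and equal to $1$ for large $y$. For ${\rm Re}\,s>1$, the {\it Eisenstein series} $E$ is the unique solution of
$$
-\Delta_gE=s(1-s)E,\qquad E-\chi y^s\in L^2(\M).
$$
It is meromorphic in $s\in\mathbb C$ (see \cite{CdV}, and pass to a finite smooth cover if there are singular points). In $\M_1$,
\begin{equation}\label{E}
E=y^s+\varphi_0(s)y^{1-s}+\sum_{n\ne0}\varphi_n(s)\,y^{1/2}K_{s-1/2}(2\pi|n|y)\,e^{2\pi inx}.
\end{equation}
For $s=\frac12-ik$, $k>0$, this is the wave produced by the only incoming mode that propagates in the cusp, and $\varphi_0$ is the $(1,1)$ entry of the {\it physical S-matrix}.

Isozaki, Kurylev and Lassas \cite{IKL} set $\varphi_0$ aside as too little data for an inverse problem. They admitted all the exponentially growing incoming modes, obtained an infinite matrix ${\bf S}_{11}(k)$, and proved by the boundary control method that it determines the surface. See \cite{IKL2,IL} for higher dimensions and other ends. Up to sign, $(\varphi_n)_{n\in\Z}$ is one column of this matrix, and $\varphi_0$ is one entry. We ask what can be recovered without the unphysical waves.

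Recovering $g$ from the column is a formally determined problem with one incoming wave, like fixed angle inverse scattering. For the latter, see \cite{RS} for potentials and \cite{ORS} for the rigidity of the Euclidean metric. The boundary control method does not apply directly, because $E$ misses the channels of the other cusps and all the cusp forms. On the modular surface the cusp forms account for the leading term of Weyl's law.

Recovering $g$ from $\varphi_0$ is a problem of the same nature as recovering a closed surface from its spectrum, and Zelditch \cite{Ze} showed that uniqueness can fail. The positive results we know for such data are finite-dimensional or local. In constant curvature, Wolpert \cite{Wo} proved generic uniqueness for closed surfaces, M\"uller \cite{Mu} proved that the resonances of a finite area surface leave finitely many possibilities, and \cite{MM,LQ} treat the orthospectrum. In variable negative curvature, local rigidity of the length spectrum of a closed manifold was recently obtained for exponentially separated spectra \cite{DDMO} (see also \cite{DK}) and near hyperbolic surfaces \cite{Hu}.

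\subsection{Main results}
Objects attached to a second surface $\M'$ carry a prime. Its genus, singular points, metric and number of cusps are unknown. By analyticity, it suffices to have the equalities of data below for $k$ in some interval.

\begin{theorem}\label{main1}
Let $\M$ and $\M'$ satisfy (A-1) $\sim$ (A-3). The following are equivalent.

\noindent
(1) $\varphi_n=\varphi_n'$ for all $n\in\Z$.

\noindent
(2) There are an integer $q\ge1$, a surface $\M^0$ satisfying (A-1) $\sim$ (A-3), and Riemannian orbifold coverings $\M\to\M^0$ and $\M'\to\M^0$ of degree $q$, each of which maps the first cusp to the first cusp by $(x,y)\mapsto(qx,qy)$ for large $y$.

For given $\M$ there are only finitely many such $\M'$ up to isometry. If the integers $n$ with $\varphi_n\not\equiv0$ have greatest common divisor $1$, for instance if $\varphi_1\not\equiv0$, then $\M'$ is isometric to $\M$.
\end{theorem}

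The ambiguity does occur. The commutator subgroup of $PSL(2,\Z)=\Z_2*\Z_3$ gives a punctured torus. The permutations $(34)$ and $(123)(456)$, whose product is a 6-cycle, give a sphere with one cusp and four singular points. Both cover the modular surface as in (2), with $q=6$. They continue to do so when the metric of the modular surface is perturbed.

For the physical S-matrix, fix $\M$ together with its cusps. Let $\G$ be the set of all negatively curved metrics on $\M$ that are as in (A-2) on these cusps. With the $C^\infty$ topology it is a Baire space.

\begin{theorem}\label{main2}
There is a residual set $\mathcal R\subset\G$ with the following property. If $g\in\mathcal R$, and $\M'$ is any surface satisfying (A-1) $\sim$ (A-3) with $\varphi_0'=\varphi_0$, then $\M'$ is isometric to $(\M,g)$.
\end{theorem}

The surface $\M'$ is not required to be generic, or close to $\M$. The example above shows that $\mathcal R$ cannot be replaced by $\G$.

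\begin{cor}\label{cor}
Suppose that $\M$ and $\M'$ satisfy (A-1) $\sim$ (A-3) and have one cusp and no singular points, and that $g\in\mathcal R$. If they have the same resonances, that is, the same poles of $\varphi_0$ and the same $L^2$-eigenvalues with multiplicities, then they are isometric.
\end{cor}

These results use far less data than \cite{IKL}, but they do not contain its theorem, which allows arbitrary curvature, arbitrary cone angles and regular ends. We need negative curvature on both surfaces.

The proofs rest on the geodesics that come from $\M_1$ and return to it. That their sojourn times appear in the S-matrix is due to Guillemin \cite{Gu}; see also \cite{Ze}, and \cite{Bo} for variable curvature. The column $(\varphi_n)$ gives the sojourn times together with the points of arrival. We show that the way these data accumulate determines the distance between any two horoballs of the universal cover. Zooming in on a pattern of horoballs is an idea from Schwartz's work on lattices \cite{Sch}. The last step is the marked length rigidity theorem of Otal, Croke and Cao \cite{Ot,Cr,Cao}.

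The function $\varphi_0$ gives only the unlabelled set of sojourn times. However, two returning geodesics can be joined by winding $n$ times around the cusp, and the resulting times depend smoothly on $1/n$. The main step towards Theorem \ref{main2} is to show that, generically, such a sequence cannot be imitated by unrelated geodesics. The points of arrival can then be read off from these sequences. Perturbations of individual lengths have been used before to separate the length spectrum \cite{DJ,Sc,DK}.

The geometry is prepared in \S2, and the forward problem is treated in \S3. Theorem \ref{main1} is proved in \S4. Generic metrics are studied in \S5, and Theorem \ref{main2} and Corollary \ref{cor} are proved in \S6. The letters $C,c$ denote positive constants, and $\equiv$ between real numbers means congruence modulo $\Z$. Primes never denote derivatives.

\section{Horoballs and sojourn times}

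\subsection{The universal cover}
By (A-3), $\M=\Gamma\backslash X$, where $X$ is a complete simply connected smooth surface and $\Gamma$ is a discrete group of orientation preserving isometries \cite{BH}. We have $-b^2\le K\le-a^2<0$, and $\nabla K$ is bounded. The group $\Gamma$ is a free product of finitely many cyclic groups, so it has a torsion free subgroup of finite index.

The cusps lift to a locally finite family of horoballs whose mutual distances are bounded below. Fix one horoball $\R\times(y_1,\infty)$ over $\M_1$ and call its center $\infty$. Its stabilizer $P$ is generated by $x\mapsto x+1$. Let $c_x(t)$ be the geodesic equal to $(x,e^{-t})$ for $t\ll0$. Then $(x,t)$ are global coordinates on $X$, in which $g=dt^2+j^2dx^2$. The map $x\mapsto c_x(+\infty)$ identifies $\p X$ with $\R\cup\{\infty\}$. Since the area is finite, the set
$$
\Pi=\Gamma\infty\setminus\{\infty\}
$$
is dense in $\R$.

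Put $B_\infty=t$ and $B_{\gamma\infty}=B_\infty\circ\gamma^{-1}$ for $\gamma\in\Gamma$. These Busemann functions are smooth. On a compact set, only finitely many of them take a value below a given constant. For distinct $\xi,\eta\in\Gamma\infty$, let $T(\xi,\eta)$ be the constant value of $B_\xi+B_\eta$ on the geodesic joining $\xi$ and $\eta$. It is the distance between the two horoballs minus $2\log y_1$, and it is $\Gamma$-invariant. We write
$$
T(\xi)=T(\infty,\xi),\qquad \Sigma=T(\Pi).
$$

A {\it chord} is the projection to $\M$ of an unoriented geodesic joining two points of $\Gamma\infty$. The projection $\kappa$ of $c_{\gamma\infty}$ has {\it sojourn time} $T_\kappa=T(\gamma\infty)=T(\gamma^{-1}\infty)$. Its {\it feet} are $\gamma\infty$ and $\gamma^{-1}\infty$, taken modulo $\Z$. They coincide exactly when $\kappa$ turns back on itself at a singular point.

Fix $o\in X$. Volume comparison gives
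\begin{equation}\label{count}
\#\{\gamma\,;\,d(o,\gamma o)\le R\}\le Ce^{bR},\qquad
\#\{\xi\in\Pi/\Z\,;\,T(\xi)\le R\}\le Ce^{bR}.
\end{equation}
In particular, $\Sigma$ and the sets $\{\xi\in\Pi\,;\,T(\xi)\le R\}$ are closed and discrete.

Let $Y>y_1$ and $\xi\in\Pi$. The restriction of $B_\xi$ to the horocycle $y=Y$ is proper. At a critical point $\nabla B_\xi=-\nabla B_\infty$, so the point lies on $c_\xi$. Horocycles are strictly convex, and therefore
\begin{equation}\label{morse}
\parbox{0.82\textwidth}{the only critical point of $x\mapsto B_\xi(x,Y)$ is a non-degenerate minimum at $x=\xi$, with value $T(\xi)+\log Y$.}
\end{equation}

\subsection{Long excursions into the cusp}

\begin{lemma}\label{expand}
For $\xi,\eta\in\Pi$ there is a function $G$, smooth near $0$, such that for integers $n$ with $|n|$ large,
$$
T(\xi,\eta+n)=T(\xi)+T(\eta)+2\log|n+\eta-\xi|+n^{-2}G(1/n).
$$
\end{lemma}

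\noindent{\bf Proof.} Fix $Y>y_1$ and put $h=1/n$. The distance from $(x_1,Y)$ to $(x_2+n,Y)$ is $2\,{\rm arcsinh}(|n+x_2-x_1|/2Y)$. Adding $B_\xi$ at the first point and $B_{\eta+n}$ at the second, we get $2\log|n|+\Phi$, where
$$
\Phi=B_\xi(x_1,Y)+B_\eta(x_2,Y)-2\log Y+2\log(1+h(x_2-x_1))+h^2\Phi_1
$$
and $\Phi_1(x_1,x_2,h)$ is smooth near $(\xi,\eta,0)$. By \eqref{morse} and the implicit function theorem, $\Phi$ has a critical point near $(\xi,\eta)$ that depends smoothly on $h$. The critical value is $T(\xi)+T(\eta)+2h(\eta-\xi)+O(h^2)$.

Consider the path from $\xi$ through the two points to $\eta+n$, made of three geodesic arcs. At each junction both directions are nearly vertical and point the same way, and at the critical point their horizontal components agree. So the path is the geodesic from $\xi$ to $\eta+n$, and $2\log|n|+\Phi=T(\xi,\eta+n)$. \qed

\subsection{Busemann functions at infinity}
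For $\eta\in\Pi$ and $x\in\R\setminus\{\eta\}$, put
$$
F_\eta(x)=\lim_{t\to\infty}\big(B_\eta(c_x(t))-t\big).
$$
If $x\in\Pi$, then $c_x$ is asymptotic to the geodesic from $\eta$ to $x$, and so
\begin{equation}\label{FT}
F_\eta(x)=T(\eta,x)-T(x).
\end{equation}
In constant curvature $F_\eta(x)=T(\eta)+2\log|x-\eta|$. The next lemma lists the properties of this function that persist in general.

\begin{lemma}\label{F}
(1) $F_\eta$ is $C^1$ on $\R\setminus\{\eta\}$, its derivative $\p F_\eta$ does not vanish, and $|\p F_\eta(x)|\to\infty$ as $x\to\eta$.

\noindent
(2) If $I\subset\R$ is compact and $R>0$, only finitely many $\eta\in\Pi$ satisfy $|F_\eta(x)|+|\p F_\eta(x)|\le R$ at some $x\in I\setminus\{\eta\}$.

\noindent
(3) If $\eta_1,\eta_2\in\Pi$ and $x\in\R$ are distinct, then $\p F_{\eta_1}(x)\ne\p F_{\eta_2}(x)$.
\end{lemma}

\noindent{\bf Proof.} Define an angle $\theta$ by $\p_tB_\eta=\cos\theta$ and $\p_xB_\eta=j\sin\theta$. For $x\ne\eta$ we have $0<|\theta|<\pi$. Let $U_\eta=\Delta B_\eta\in[a,b]$ be the curvature of the horocycles centered at $\eta$. Then $\p_t\log j=U_\infty$ and $\p_t^2B_\eta=U_\eta\sin^2\theta$. Hence
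\begin{equation}\label{ode}
\p_t\log|\tan(\theta/2)|=-U_\eta,\qquad
\p_t\log|j\tan(\theta/2)|=U_\infty-U_\eta .
\end{equation}
Both $U_\eta$ and $U_\infty$ solve the Riccati equation $\dot U+U^2+K=0$, along the geodesics from $\eta$ and from $\infty$ respectively. Going back a time $\tau$ from a common point, these geodesics are at most $C|\theta|e^{b\tau}$ apart. Subtracting the two equations gives
$$
|U_\infty-U_\eta|\le C\int_0^\infty e^{-2a\tau}\min(1,|\theta|e^{b\tau})\,d\tau\le C|\theta|^{a/b}.
$$
Let $t_0$ be the least $t\ge0$ at which $|\theta|\le\pi/2$. By \eqref{ode}, $|\theta|\le Ce^{-a(t-t_0)}$ for $t\ge t_0$. Thus $B_\eta-t$ and its $x$-derivative $j\sin\theta$ converge as $t\to\infty$, locally uniformly in $x\ne\eta$. Moreover, with constants independent of $x$ and $\eta$,
$$
F_\eta(x)=B_\eta(c_x(t_0))-t_0+O(1),\qquad
|\p F_\eta(x)|\ge c\,|j\tan(\theta/2)|\big|_{t=t_0}>0 .
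$$
If $t_0>0$, the last inequality gives $|\p F_\eta(x)|\ge ce^{at_0}$. Since $t_0\to\infty$ as $x\to\eta$, (1) follows. Under the hypothesis of (2), $t_0$ is bounded. So $B_\eta\le C$ at some point of a fixed compact set, which proves (2).

For (3), take $\gamma\in\Gamma$ with $\gamma\eta_2=\infty$. By \eqref{FT} and the density of $\Pi$,
$$
-F_{\eta_2}=F_{\gamma\infty}\circ\gamma,\qquad F_{\eta_1}-F_{\eta_2}=F_{\gamma\eta_1}\circ\gamma .
$$
The first identity and (1) show that $\gamma$ is $C^1$ near $x$, with non-zero derivative. The second identity and (1) then give (3). \qed

\medskip
We record two consequences of Lemma \ref{expand} and \eqref{FT}. First, for $v\in\Pi$,
\begin{equation}\label{Finf}
F_v(x)=T(v)+2\log x+o(1)\qquad(x\to+\infty).
\end{equation}
Indeed, this holds on any class $\eta+\Z\subset\Pi$, and $F_v$ is monotone on $(v,\infty)$. Second, let $\gamma\in\Gamma\setminus P$, $v=\gamma^{-1}\infty$, and $\omega,\eta\in\Pi$ with $\omega\ne\gamma\infty$. Since $F_\omega(\gamma(\eta+n))=T(\gamma^{-1}\omega,\eta+n)-T(v,\eta+n)$, we have
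\begin{equation}\label{Fpar}
F_\omega(\gamma(\eta+n))=T(\gamma^{-1}\omega)-T(v)+\frac{2(v-\gamma^{-1}\omega)}{n}+O(n^{-2}).
\end{equation}

\section{Eisenstein series and the wave equation}

The following lemma is essentially known \cite{Gu,Ze,Bo}. We include a proof in the form we need.

\begin{lemma}\label{forward}
If $\varphi_0=\varphi_0'$, then $\Sigma=\Sigma'$. If $\varphi_n=\varphi_n'$ for all $n$, then $\Pi=\Pi'$, and $T(\xi)=T'(\xi)$ for all $\xi\in\Pi$.
\end{lemma}

\noindent{\bf Proof.} In this proof $t$ denotes time. Let $w$ be the solution of $(\p_t^2-\Delta-\frac14)w=0$ on $\R\times X$ that equals $y^{1/2}\delta(t+\log y)$ for $t\ll0$. The function $B_\infty$ is a global smooth solution of the eikonal equation. The progressing wave expansion therefore gives
$$
w=A_0(z)\,\delta(t-B_\infty(z))+A_1(t,z)\,H(t-B_\infty(z)),
$$
where $H$ is the Heaviside function, $A_0,A_1$ are smooth, and $A_0>0$ by the transport equation. As $w$ is $P$-invariant, $w_{\gamma\infty}(t,z)=w(t,\gamma^{-1}z)$ is well defined. The sum $u=\sum_{\xi\in\Gamma\infty}w_\xi$ is locally finite and solves the wave equation on $\M$.

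The difference $u-\chi y^{1/2}\delta(t+\log y)$ vanishes for $t\ll0$ and solves the wave equation with a compactly supported source. After convolution in $t$ with a test function, its $L^2(\M)$-norm is $O(e^{t/2})$. By the uniqueness of $E$,
$$
E(\cdot,s)=\int e^{-(s-1/2)t}u(t,\cdot)\,dt\qquad({\rm Re}\,s>1).
$$
Fix a large $Y$. By \eqref{E}, the function $\varphi_n$ determines $\int_0^1u(t+\log Y,x,Y)f(x)\,dx$ for $f(x)=e^{-2\pi inx}$. Removing the known term $w_\infty$ and unfolding, we obtain
$$
R_f(t)=\sum_{\xi\in\Pi/\Z}\int_\R w_\xi(t+\log Y,x,Y)f(x)\,dx .
$$
By \eqref{morse}, the term $\xi$ vanishes for $t<T(\xi)$ and is smooth for $t>T(\xi)$. Near $T(\xi)$ it equals $C_\xi f(\xi)(t-T(\xi))_+^{-1/2}+O(1)$, where $C_\xi>0$ does not depend on $f$.

Taking $f=1$, we see that $\Sigma$ is the set of points near which $R_1$ is unbounded. Taking all $f$, we obtain, for each $\tau\in\Sigma$, all Fourier coefficients of the measure $\sum_{T(\xi)=\tau}C_\xi\delta_\xi$ on $\R/\Z$. Its support is $\{\xi\,;\,T(\xi)=\tau\}$. \qed

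\section{Uniqueness of inverse scattering with one wave}

In \S\S4.1--4.3 we assume that
\begin{equation}\label{same}
\Pi=\Pi',\qquad T(\xi)=T'(\xi)\quad(\xi\in\Pi).
\end{equation}
Both $\Gamma$ and $\Gamma'$ then act on the circle $\R\cup\{\infty\}$, and both are transitive on $\Pi\cup\{\infty\}$.

\subsection{Comparison near a parabolic point}

\begin{lemma}\label{germ}
Let $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$ satisfy $\gamma\infty=\gamma'\infty\in\Pi$. Put $v=\gamma^{-1}\infty$, $v'=\gamma'^{-1}\infty$ and $h=v-v'$. Then, for every $\eta\in\Pi$,
$$
\eta+h\in\Pi,\qquad T(\eta+h)=T(\eta),
$$
and $\gamma'(\eta+n)=\gamma(\eta+h+n)$ for all large positive integers $n$.
\end{lemma}

\noindent{\bf Proof.} We have $T(v)=T(\gamma\infty)=T(v')$. The map $\psi=\gamma^{-1}\gamma'$ is an increasing homeomorphism of $\R$ that preserves $\Pi$. For $\xi\in\Pi\setminus\{v'\}$, invariance and \eqref{same} give
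\begin{equation}\label{psi}
T(v,\psi(\xi))=T(\gamma'\xi)=T'(v',\xi).
\end{equation}
By \eqref{FT} and \eqref{Finf}, it follows that
\begin{equation}\label{psi2}
T(\psi(\xi))+2\log\psi(\xi)=T(\xi)+2\log\xi+o(1)\qquad(\Pi\ni\xi\to+\infty).
\end{equation}
Let $\xi_0$ minimize $T$ on $\Pi$. Taking $\xi\in\xi_0+\Z$ and using monotonicity, we get $\psi(x)\le(1+o(1))x$ as $x\to+\infty$. Taking $\psi(\xi)\in\xi_0+\Z$, we get the same bound for $\psi^{-1}$. Hence $\psi(x)/x\to1$.

Put $\xi_n=\psi(\eta+n)$. By \eqref{psi2} and the discreteness of $\Sigma$, $T(\xi_n)=T(\eta)$ for large $n$. So the $\xi_n$ lie in finitely many classes modulo $\Z$, and Lemma \ref{expand} applies to both ends of \eqref{psi}. It gives $\xi_n-v=\eta+n-v'+O(1/n)$, that is, $\xi_n-n\to\eta+h$. The points $\xi_n-n$ lie in the closed discrete set $\{T=T(\eta)\}$. They are therefore equal to $\eta+h$ for large $n$. \qed

\subsection{Distances between horoballs}

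\begin{lemma}\label{pairs}
$T(\zeta,x)=T'(\zeta,x)$ for all distinct $\zeta,x\in\Pi$.
\end{lemma}

\noindent{\bf Proof.} Fix $\zeta$. For each $x\in\Pi\setminus\{\zeta\}$, choose $\gamma,\gamma'$ with $\gamma\infty=\gamma'\infty=x$. In the notation of Lemma \ref{germ}, put
$$
\omega=\omega(x)=\gamma(\gamma'^{-1}\zeta+h).
$$
Then $\gamma^{-1}\omega\in\Pi$ and
$$
T(\gamma^{-1}\omega)=T(\gamma'^{-1}\zeta),\qquad v-\gamma^{-1}\omega=v'-\gamma'^{-1}\zeta\ne0 .
$$
In particular, $\omega\in\Pi\setminus\{x\}$.

Take any $\eta\in\Pi$. The points $x_n=\gamma'(\eta+n)=\gamma(\eta+h+n)$ tend to $x$. By \eqref{Fpar} on the two surfaces, $F_\omega(x_n)$ and $F'_\zeta(x_n)$ have the same expansion up to $O(n^{-2})$, with a non-zero coefficient of $1/n$. Hence $F_\omega(x)=F'_\zeta(x)$, and the ratio of $F_\omega(x_n)-F_\omega(x)$ to $F'_\zeta(x_n)-F'_\zeta(x)$ tends to $1$. By Lemma \ref{F} (1),
\begin{equation}\label{jet}
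F_{\omega(x)}(x)=F'_\zeta(x),\qquad(\p F_{\omega(x)})(x)=\p F'_\zeta(x).
\end{equation}

Let $x_0\in\R\setminus\{\zeta\}$. By \eqref{jet} and Lemma \ref{F} (2), $\omega$ takes only finitely many values near $x_0$. Suppose a value $\omega_0$ is taken in every neighborhood of $x_0$. By \eqref{jet} and Lemma \ref{F} (1), $\omega_0\ne x_0$ and $\p F_{\omega_0}(x_0)=\p F'_\zeta(x_0)$. By Lemma \ref{F} (3), there is only one such value. So $\omega$ is constant near $x_0$.

By connectedness, $\omega$ is constant on each side of $\zeta$. As $x\to\zeta$ we have $|\p F'_\zeta(x)|\to\infty$, while $\p F_{\omega_0}$ is continuous away from $\omega_0$. Thus both constants equal $\zeta$. The lemma now follows from \eqref{jet} and \eqref{FT}. \qed

\subsection{The common quotient}
We use marked length rigidity for surfaces of finite area, due to Cao \cite{Cao} and extending \cite{Ot,Cr} (see also \cite[\S1.1]{BL}). We state it on the universal cover. This is equivalent to the usual form, since an isomorphism of fundamental groups that preserves parabolic elements is induced by a diffeomorphism.

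\begin{theorem}[Cao]\label{cao}
Let a group act freely and isometrically on $X_1$ and $X_2$, with quotients satisfying (A-1) $\sim$ (A-3). If every element has the same translation length in both actions, there is an equivariant isometry $X_1\to X_2$.
\end{theorem}

\begin{prop}\label{cover}
Under \eqref{same}, assertion (2) of Theorem \ref{main1} holds, with $q$ and $\M^0$ depending only on $\M$. Moreover, $\Pi+1/q=\Pi$.
\end{prop}

\noindent{\bf Proof.} Let $\widehat\Gamma$ be the group of orientation preserving homeomorphisms of the circle that preserve $\Pi\cup\{\infty\}$ and the function $T(\cdot,\cdot)$. It contains $\Gamma$, and by Lemma \ref{pairs} it contains $\Gamma'$.

Let $\widehat P$ be the stabilizer of $\infty$. It preserves each discrete set $\{T\le R\}\subset\R$ and its order. An element of $\widehat P$ that fixes one point of $\Pi$ therefore fixes all of $\Pi$, and is the identity. Since $\{T\le R\}$ is finite modulo $P$, the index $q=[\widehat P:P]$ is finite. By transitivity, $\Gamma$ and $\Gamma'$ both have index $q$ in $\widehat\Gamma$.

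Choose a torsion free subgroup $\Gamma_0\subset\Gamma\cap\Gamma'$ that is normal and of finite index in $\widehat\Gamma$. The translation length in $X$ of $\sigma\in\Gamma_0\setminus\{1\}$ is
$$
\lim_{n\to\infty}n^{-1}T(\xi,\sigma^n\xi),
$$
for any $\xi\in\Gamma\infty$ not fixed by $\sigma$. So it is the same in $X$ and $X'$, and it is invariant under conjugation by $\widehat\Gamma$.

We apply Theorem \ref{cao} twice. In both cases, the boundary map of the resulting isometry is identified by means of the attracting fixed points of $\Gamma_0$, which are dense. First, comparing the action of $\Gamma_0$ on $X$ with its conjugates shows that every element of $\widehat\Gamma$ is the boundary map of an isometry of $X$. Second, there is an isometry $X'\to X$ whose boundary map is the identity. It sends $c'_x$ to $c_x$. It preserves $t$, because $j=j'=e^t$ for $t\ll0$.

Thus $\M$ and $\M'$ cover $\M^0=\widehat\Gamma\backslash X$ with degree $q$. Every element of $\widehat P$ has a power in $P$, so it preserves $B_\infty$ and is a translation in $x$. Hence $\widehat P$ is generated by $x\mapsto x+1/q$, and $(qx,qy)$ are normalized coordinates on the first cusp of $\M^0$. \qed

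\subsection{Proof of Theorem \ref{main1}}
Lemma \ref{forward} and Proposition \ref{cover} show that (1) implies (2). Finiteness follows because the finitely generated group $\widehat\Gamma$ has finitely many subgroups of index $q$.

Assume (2), and let $\pi:\M\to\M^0$ be the covering. The full degree $q$ is attained on the first cusp, so no other cusp lies over the first cusp of $\M^0$. By uniqueness, $E=q^{-s}E^0\circ\pi$. The same holds for $E'$, which gives (1). It also shows that $\varphi_n\equiv0$ unless $q$ divides $n$, and the last assertion follows. \qed

\section{Sojourn times of generic metrics}

\subsection{Three generic properties}
Chords are labelled by double cosets $P\gamma P$ up to inversion, and so independently of $g\in\G$. Their sojourn times and feet depend continuously on $g$. For chords $\alpha\ne\beta$, let $\alpha*\beta$ be the set of chords obtained by projecting a geodesic from $\xi$ to $\eta$, where $\xi,\eta\in\Pi$ represent a foot of $\alpha$ and a foot of $\beta$.

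\begin{prop}\label{generic}
The metrics with the following properties form a residual set $\mathcal R\subset\G$.

\smallskip\noindent
{\bf (G-1)} Distinct chords have distinct sojourn times.

\smallskip\noindent
{\bf (G-2)} The elements of $\Pi/\Z$ are linearly independent over $\Z$ in $\R/\Z$.

\smallskip\noindent
{\bf (G-3)} Let $\alpha\ne\beta$ be chords. If a sequence $\tau_n\in\Sigma$ has an asymptotic expansion to all orders
$$
\tau_n\sim T_\alpha+T_\beta+2\log n+\sum_{i\ge1}a_in^{-i}\qquad(n\to\infty),
$$
then infinitely many $\tau_n$ are sojourn times of chords in $\alpha*\beta$.
\end{prop}

\noindent{\bf Proof for (G-1) and (G-2).} Each property excludes countably many closed conditions, and each condition involves finitely many chords. It suffices to break one such relation by a small perturbation. Let $\alpha$ be a chord that occurs in it. Choose a small disc $D\subset{\rm int}\,\K$ without singular points that meets $\alpha$ in a single arc and misses the other chords of the relation. These other chords are not affected by perturbations in $D$.

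For (G-1), a positive conformal bump in $D$ increases $T_\alpha$. For (G-2), let $\xi$ be a foot of $\alpha$ with a non-zero coefficient. Follow $c_{\xi+\e}$ as far as $D$, merge smoothly into $\alpha$ inside $D$, and continue along $\alpha$. If $\alpha$ turns back on itself, return along the new path. The geodesic curvature of this curve is supported in $D$ and is $O(\e)$ in $C^\infty$. Choose a small $\phi\in C_0^\infty(D)$ that vanishes on the curve and whose normal derivative is this curvature. The curve is then a geodesic of $e^{2\phi}g$. The foot $\xi$ has moved by $\e$, and no other foot in the relation has moved. \qed

\medskip
The rest of this section is devoted to (G-3). In \S\S5.2 and 5.3 we fix $g\in\G$ and chords $\alpha\ne\beta$, and constants may depend on them.

\subsection{Perturbation of chords}
For $\psi\in C_0^\infty({\rm int}\,\K)$, the first variation formula gives
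\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}T_\kappa(e^{2t\psi}g)=\int_\kappa\psi,
\end{equation}
where the integral is taken with respect to arc length. We put
$$
\nu_\kappa(\psi)=\int_\kappa\psi-\int_\alpha\psi-\int_\beta\psi .
$$

\begin{lemma}\label{stable}
Let $\phi\in C_0^\infty({\rm int}\,\K)$ be small in $C^2$, and put $\delta=\|\phi\|_{C^1}$. Each chord of $e^{2\phi}g$ is $C\delta$-close in $C^1$ to the corresponding chord of $g$, with $C$ independent of the chord.
\end{lemma}

\noindent{\bf Proof.} Lift both chords to $X$. The new one has $g$-geodesic curvature at most $\delta$. Let $\rho$ be its signed distance from the old one. Both chords are vertical in the two horoballs at their ends, so $\rho\to0$ at both ends. At a maximum of $|\rho|$, Hessian comparison gives $0\ge a\tanh(a|\rho|)-\delta$. Hence $|\rho|\le C\delta$ everywhere. Then $|\ddot\rho|\le C\delta$, and $|\dot\rho|\le C\delta$ by interpolation. \qed

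\medskip
Let $\K_0\subset{\rm int}\,\K$ be the complement of a small open metric neighborhood of the cusps. Its preimage $X_0\subset X$ is the complement of a family of open horoballs with mutual distances at least some $d_0\in(0,1)$. A geodesic never returns to a horoball it has left. So every passage of a chord through $\K_0$ has length at least $d_0$.

\begin{lemma}\label{recognize}
There are $\psi_1,\dots,\psi_J\in C_0^\infty({\rm int}\,\K)$ such that every chord $\kappa\notin\alpha*\beta$ satisfies $|\nu_\kappa(\psi_i)|\ge1$ for some $i$.
\end{lemma}

\noindent{\bf Proof.} Enumerate a countable dense $\mathbb Q$-subspace of $C_0^\infty({\rm int}\,\K)$ that contains a non-negative function equal to $1$ on $\K_0$. If the lemma fails, there are chords $\kappa_n\notin\alpha*\beta$ with $\nu_{\kappa_n}(\psi)\to0$ for every $\psi$ in this subspace. Their lengths in $\K_0$ are bounded, and hence so are their numbers of passages.

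Pass to a subsequence along which the length of each excursion between two passages converges or tends to infinity. Cut at the excursions of the second kind. Along a further subsequence, the pieces converge to finitely many complete geodesics, each running from a cusp to a cusp. In ${\rm int}\,\K$, the sum of their arc length measures equals that of $\alpha$ and $\beta$. Distinct geodesics of this kind have mutually singular measures. So there are exactly two pieces, and their limits are $\alpha$ and $\beta$.

Thus, for large $n$, a lift of $\kappa_n$ follows a lift of one of these chords into a horoball over $\M_1$, and leaves it along a lift of the other. Its endpoints are the far endpoints of these two lifts. This means $\kappa_n\in\alpha*\beta$, a contradiction. \qed

\subsection{Counting chords}
For large $N$ put
$$
r=e^{-\sqrt{\log N}},\qquad L=\frac{\sqrt{\log N}}{2b}.
$$
Thus $r$ is smaller than any negative power of $\log N$, but $1/r=N^{o(1)}$. Here we consider only chords with $T_\kappa\le5\log N$. We say that $\kappa$ is {\it close to} a set $Z\subset\M$ if $\kappa\cap\K_0$ lies within distance $5r$ of $Z$.

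Orient and lift $\kappa$, and let $z_0$ be its first point in $X_0$. Given $z_i$, let $z_{i+1}$ be the last point of $\kappa$ in $X_0$ that lies beyond $z_i$ and within distance $L$ of it. We then call the piece $[z_i,z_{i+1}]$ {\it short}. If there is no such point, let $z_{i+1}$ be the next point of $\kappa$ in $X_0$, and call the piece {\it long}. A long piece is an excursion into one horoball.

The process stops at the last point $z_k$ of $\kappa$ in $X_0$. The lengths $d_i$ of the pieces add up to $T_\kappa+O(1)$. Since $d(z_i,z_{i+2})>L$, we have $k=O(\sqrt{\log N})$. Let $\ell(\kappa)$ be the total length of the short pieces.

\begin{lemma}\label{counting}
Fix $\e>0$ and an integer $W$, and let $R\le5\log N$.

\noindent
(1) At most $e^{R/2}N^{b\e+o(1)}$ chords have $T_\kappa\le R$ and $\ell(\kappa)\le\e\log N$.

\noindent
(2) Let $Z$ be a union of at most $W$ chords with sojourn times at most $5\log N$. At most $e^{R/2}N^{-\e/2+o(1)}$ chords close to $Z$ have $T_\kappa\le R$ and $\ell(\kappa)>\e\log N$. This bound is uniform in $Z$.
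\end{lemma}

\noindent{\bf Proof.} Choose $\sigma_i\in\Gamma$ with $d(\sigma_io,z_i)\le C$. The increments $\sigma_i^{-1}\sigma_{i+1}$ determine the chord up to a bounded number of possibilities. Any factor $(C\log N)^{Ck}$ is $N^{o(1)}$. We may therefore fix $k$, the types of the pieces and the integer parts of the $d_i$.

For a long piece, the increment is $u\tau^nv$. Here $u,v$ lie in a fixed finite set, $\tau$ generates one of $\mu$ fixed cusp groups, and $|n|\le Ce^{d_i/2}$ by the hyperbolic distance formula. So the long pieces together give at most $N^{o(1)}e^{(R-\ell(\kappa))/2}$ possibilities. By \eqref{count}, a short piece gives at most $Ce^{bd_i}$ possibilities. This proves (1).

For (2), it suffices to show that a short piece gives only $O(\log^2N)$ possibilities. The point $z_i$ lies on a segment of $\kappa$ of length $d_0$ contained in $X_0$. This segment is within $5r$ of the lifts of the chords of $Z$. The part of $Z$ in any fixed compact set has length $O(\log N)$, so only $O(\log N)$ lifts come within distance $1$ of the segment. Hence one lift is within $5r$ of two points of the segment that are at least $c/\log N$ apart.

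The signed distance $\rho$ from this lift satisfies $|\ddot\rho|\le b^2|\rho|$ along $\kappa$. At some point between the two points, $|\rho|+|\dot\rho|\le Cr\log N$. On the short piece, therefore,
$$
|\rho|\le Cr(\log N)e^{bL}<1 .
$$
So, up to boundedly many possibilities, the increment is determined by an oriented chord of $Z$ and two integer positions along it. Each position has $O(\log N)$ possible values. \qed

\subsection{Proof of (G-3)}
The open sets $\G_b=\{g\in\G\,;\,K>-b^2\}$, $b=2,3,\dots$, cover $\G$. It suffices to work in one of them, with one pair $\alpha\ne\beta$. Put
$$
m=4b+3,\qquad W=m(m+1)+1,\qquad\e=1/(4b).
$$
Let $\mathcal B_N$ be the set of metrics in $\G_b$ for which there are numbers $a_1,\dots,a_m\in[-\log N,\log N]$ and chords $\kappa_n\notin\alpha*\beta$ with
\begin{equation}\label{bad}
\Big|T_{\kappa_n}-T_\alpha-T_\beta-2\log n-\sum_{i=1}^ma_in^{-i}\Big|\le N^{-m}\qquad(N\le n\le N^2).
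\end{equation}
Locally in $\G_b$ only finitely many chords can occur in \eqref{bad}, so $\mathcal B_N$ is closed in $\G_b$. A metric that violates (G-3) for $\alpha,\beta$ belongs to $\mathcal B_N$ for all large $N$.

Fix $g\in\G_b$ and $l\ge2$. We construct a random metric $\tilde g$, depending on $N$, such that
\begin{equation}\label{goal}
\|\tilde g-g\|_{C^l}\to0,\qquad{\rm Prob}(\tilde g\in\mathcal B_N)\to0\qquad(N\to\infty).
\end{equation}
This shows that each closed set $\bigcap_{N\ge N_0}\mathcal B_N$ has empty interior, and so completes the proof of Proposition \ref{generic}.

\medskip\noindent
{\it Step 1. The perturbation.} Take a maximal $r$-separated subset of $\K_0$. To each of its points attach a function $\chi_e\ge0$ that is at least $1$ on the ball of radius $2r$, is supported in the ball of radius $3r$, and has $C^i$-norms $O(r^{-i})$. Near a singular point such a function is obtained by summing a bump on $X$ over $\Gamma$. The supports have bounded overlap. With $\psi_i$ from Lemma \ref{recognize}, put
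$$
\tilde g=e^{2\phi}g,\qquad\phi=\sum_et_e\chi_e+\sum_{i=1}^Js_i\psi_i,
$$
where the $t_e$ and $s_i$ are independent and uniform in $[0,r^{l+3}]$. Then $\|\phi\|_{C^l}=O(r^3)$ and $\|\phi\|_{C^1}=O(r^4)$.

By Lemma \ref{stable}, all chords move by $O(r^4)$. For chords with sojourn time $O(\log N)$, the quantities $T_\kappa$ and $\nu_\kappa(\psi_i)$ change by $o(1)$. Below, $\tilde T_\kappa$ is the sojourn time for $\tilde g$, while $T_\kappa$, $\ell(\kappa)$ and closeness refer to $g$. If \eqref{bad} holds for $\tilde g$, then the $\kappa_n$ are distinct, and $|T_{\kappa_n}-2\log n|\le C_0$ for a fixed constant $C_0$.

\medskip\noindent
{\it Step 2. The chords $\kappa_n$ are close to boundedly many chords.} Call a sequence of chords $\lambda_1,\lambda_2,\dots$ {\it independent} if no $\lambda_i$ is close to $\lambda_1\cup\dots\cup\lambda_{i-1}$. Let $\lambda_1,\dots,\lambda_W$ be independent. For each $i$ there is then a bump $\chi_{e(i)}$ with the following properties, valid for all values of the parameters. The perturbed chords $\lambda_1,\dots,\lambda_{i-1}$ miss its support, and the perturbed $\lambda_i$ has length at least $r/2$ in $\{\chi_{e(i)}\ge1\}$.

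By \eqref{var}, $\p\tilde T_{\lambda_i}/\p t_{e(i)}\ge r/2$, while $\tilde T_{\lambda_1},\dots,\tilde T_{\lambda_{i-1}}$ do not depend on $t_{e(i)}$. Integrate in $t_{e(W)},\dots,t_{e(1)}$, in this order. The probability that each $\tilde T_{\lambda_i}$ lies in a prescribed interval of length $CN^{-m}$ is at most
$$
(CN^{-m}r^{-l-4})^W=N^{-mW+o(1)}.
$$

Now round the $m+1$ numbers $\tilde T_\alpha+\tilde T_\beta,a_1,\dots,a_m$ to multiples of $N^{-m}$. There are $N^{m(m+1)+o(1)}$ possible results. There are at most $N^{2W}$ choices of $W$ indices $n$, and by \eqref{count} at most $CN^{4bW}$ choices of $W$ chords. So the probability that \eqref{bad} holds for $\tilde g$, with $W$ independent chords among the $\kappa_n$, is at most
$$
N^{m(m+1)+(2+4b-m)W+o(1)}=N^{-1+o(1)}.
$$
We discard this event. If \eqref{bad} holds, let $Z$ be the union of a maximal independent sequence taken from the $\kappa_n$. Then $Z$ consists of fewer than $W$ chords, and every $\kappa_n$ is close to $Z$.

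\medskip\noindent
{\it Step 3. Most $\kappa_n$ lie in two small non-random sets.} Define
\begin{align*}
\mathcal E_1&=\{\lambda\,;\ T_\lambda\le2\log(2N)+C_0,\ \ell(\lambda)\le\e\log N\},\\
\mathcal E_2&=\{\kappa\notin\alpha*\beta\,;\ |T_\kappa-4\log N|\le C_0+2,\ \ell(\kappa)\le\e\log N\}.
\end{align*}
By Lemma \ref{counting} (1),
\begin{equation}\label{size}
\#\mathcal E_1\le N^{5/4+o(1)},\qquad\#\mathcal E_2\le N^{9/4+o(1)}.
\end{equation}
Suppose \eqref{bad} holds for $\tilde g$. By Step 2 and Lemma \ref{counting} (2), $\kappa_n\in\mathcal E_1$ for all but $o(N)$ indices $n\in[N,2N]$. Likewise, $\kappa_n\in\mathcal E_2$ for all but $o(N^2)$ indices $n\in[N^2/2,N^2]$.

Put $u_\kappa=\exp\frac12(\tilde T_\kappa-\tilde T_\alpha-\tilde T_\beta)$. By \eqref{bad},
$$
u_{\kappa_n}=n+a_1/2+O(N^{-1}\log^2N).
$$
Hence at least $N^3/4$ pairs $(\lambda,\kappa)\in\mathcal E_1\times\mathcal E_2$ satisfy
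\begin{equation}\label{res}
{\rm dist}(u_\kappa-u_\lambda,\Z)\le CN^{-1}\log^2N .
\end{equation}

\medskip\noindent
{\it Step 4. So many coincidences are improbable.} Fix $(\lambda,\kappa)\in\mathcal E_1\times\mathcal E_2$, and choose $i$ with $|\nu_\kappa(\psi_i)|\ge1$. By \eqref{var},
$$
\frac{\p}{\p s_i}(u_\kappa-u_\lambda)=\tfrac12u_\kappa\big(\nu_\kappa(\psi_i)+o(1)\big)-\tfrac12u_\lambda\big(\nu_\lambda(\psi_i)+o(1)\big).
$$
Here $cN^2\le u_\kappa\le CN^2$, $u_\lambda\le CN$, and both values of $\nu$ are $O(\log N)$. So the derivative has a constant sign, and its modulus lies between $cN^2$ and $CN^2\log N$.

As $s_i$ runs through its range, $u_\kappa-u_\lambda$ comes near at most $CN^2r^{l+3}\log N+2$ integers. Each of them accounts for a set of values of $s_i$ of measure $O(N^{-3}\log^2N)$ in \eqref{res}. Thus \eqref{res} has probability at most $N^{-1+o(1)}$.

By \eqref{size}, the expected number of pairs satisfying \eqref{res} is at most $N^{5/2+o(1)}$. By Markov's inequality, the probability that there are $N^3/4$ such pairs tends to $0$. Together with Steps 2 and 3, this proves \eqref{goal}. \qed

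\section{Uniqueness from the physical S-matrix}

\subsection{Recovery of the feet}

\begin{lemma}\label{feet}
Let $g\in\mathcal R$, and let $\M'$ satisfy (A-1) $\sim$ (A-3) with $\Sigma'=\Sigma$. Then \eqref{same} holds after a translation, and possibly a reflection, of the coordinate $x$ on $\M'_1$.
\end{lemma}

\noindent{\bf Proof.} Let $\xi',\eta'\in\Pi'$ satisfy $T'(\xi')\ne T'(\eta')$. These two times belong to $\Sigma$, so they equal $T_\alpha$ and $T_\beta$ for chords $\alpha\ne\beta$ of $\M$. The numbers $\tau_n=T'(\xi',\eta'+n)$ lie in $\Sigma'=\Sigma$. By Lemma \ref{expand} for $\M'$, they have an expansion as in (G-3).

Hence $\tau_n=T(\xi,\eta+k_n)$ for infinitely many $n>0$, where $k_n\in\Z$. We may take $\xi$ and $\eta$ to be fixed representatives of feet of $\alpha$ and $\beta$, and the $k_n$ to have a fixed sign $\epsilon$. Lemma \ref{expand} gives
$$
\epsilon(k_n+\eta-\xi)-(n+\eta'-\xi')\to0 .
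$$
The left side lies in a fixed class modulo $\Z$, so it vanishes for large $n$. After changing $\eta$ by an integer, we obtain
\begin{gather}
T(\xi)=T'(\xi'),\qquad T(\eta)=T'(\eta'),\qquad\eta'-\xi'=\epsilon(\eta-\xi),\label{diff}\\
T'(\xi',\eta'+n)=T(\xi,\eta+\epsilon n)\quad\hbox{for infinitely many }n>0.\label{prog}
\end{gather}

{\it Normalization.} Fix $\xi'_0\in\Pi'$. Let $\eta_1',\eta_2'\in\Pi'$ be such that $\xi_0',\eta_1',\eta_2'$ have three different sojourn times. Write $\eta_i'-\xi_0'=\epsilon_i(\eta_i-\xi_i)$ as in \eqref{diff}, and apply \eqref{diff} also to $\eta_1'-\eta_2'$. This gives a linear relation in $\Pi/\Z$. By (G-2), its terms with sojourn time $T'(\xi_0')$ must cancel. So $\epsilon_1=\epsilon_2$ and $\xi_1\equiv\xi_2$.

Since $\Sigma$ is infinite, the sign $\epsilon$ and the class of $\xi$ are therefore the same for all $\eta'$ with $T'(\eta')\ne T'(\xi_0')$. Replace the coordinate $x$ on $\M_1'$ by $\epsilon(x-\xi_0')+\xi$. All these points $\eta'$ then belong to $\Pi$, and $T(\eta')=T'(\eta')$. From now on we use \eqref{diff} and \eqref{prog} in the new coordinate.

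If $T'(\xi')=T'(\xi_0')$, then \eqref{diff} gives $\xi'=\eta'-\epsilon\eta+\epsilon\xi$. Compare two choices of $\eta'$ with different sojourn times. By (G-2), $\epsilon=1$ and $\eta\equiv\eta'$, so that $\xi'\equiv\xi$. We have shown that $\Pi'\subset\Pi$ and that $T=T'$ on $\Pi'$.

Now (G-2) forces $\epsilon=1$, $\xi\equiv\xi'$ and $\eta\equiv\eta'$ in every instance of \eqref{diff}. So for $\xi,\eta\in\Pi'$ with $T(\xi)\ne T(\eta)$, \eqref{prog} becomes
\begin{equation}\label{prog2}
T'(\xi,\eta+n)=T(\xi,\eta+n)\quad\hbox{for infinitely many }n>0.
\end{equation}

{\it The reverse inclusion.} Since $\Sigma=\Sigma'$, (G-1) shows that every chord of $\M$ has a foot $\xi\in\Pi'$. Choose $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$ that send $\xi$ to $\infty$. We must show that the other foot $\gamma\infty$ also lies in $\Pi'$.

Take $\eta\in\Pi'$ with $T(\eta)\ne T(\xi)$, and $\sigma\in\Gamma$ with $\sigma\eta=\infty$. The geodesic of $X$ from $\xi$ to $\eta+n$ projects to a chord with feet $\gamma(\eta+n)$ and $\sigma(\xi-n)$. For $n$ as in \eqref{prog2}, the point $\gamma'(\eta+n)\in\Pi'\subset\Pi$ has the same sojourn time as this chord. By (G-1), it is congruent to one of the two feet.

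Letting $n\to\infty$, we get $\gamma'\infty\equiv\gamma\infty$ or $\gamma'\infty\equiv\sigma\infty$. The second case is impossible, because $T(\gamma'\infty)=T(\xi)\ne T(\eta)=T(\sigma\infty)$. Hence $\gamma\infty\in\Pi'$. \qed

\subsection{Proof of Theorem \ref{main2}}
Lemma \ref{forward} gives $\Sigma'=\Sigma$. By Lemma \ref{feet} and Proposition \ref{cover}, $\M$ and $\M'$ cover a common surface with some degree $q$, and $\Pi+1/q=\Pi$. If $q>1$, then $\xi$ and $\xi+1/q$ are distinct elements of $\Pi/\Z$ with $q(\xi+1/q)-q\xi\equiv0$. This contradicts (G-2). So $q=1$, and both coverings are isometries. \qed

\medskip
The function $\varphi_0$ entered this proof only through the set $\Sigma$. Thus, for $g\in\mathcal R$, the set of sojourn times determines the surface, without multiplicities or amplitudes.

\subsection{Proof of Corollary \ref{cor}}
We use three standard facts about smooth surfaces with one cusp. First, by \cite{Mu},
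$$
\varphi_0(s)=\pm e^{\vartheta(s-1/2)}\prod_\rho\frac{s-1+\bar\rho}{s-\rho},
$$
where $\vartheta\in\R$ and $\rho$ runs over the poles. Second, the eigenvalues $\lambda_i$ satisfy Weyl's law \cite{Mu,Pa}:
$$
\#\{\lambda_i\le\tfrac14+k^2\}-\frac1{4\pi}\int_{-k}^k(\p_s\log\varphi_0)(\tfrac12+it)\,dt\sim\frac{{\rm Area}(\M)}{4\pi}k^2 .
$$
Third, by Green's formula, the residue of $\varphi_0$ at $s=1$ is $1/{\rm Area}(\M)$.

If the poles agree, then $\varphi_0'=\pm e^{\vartheta_0(s-1/2)}\varphi_0$ for some real $\vartheta_0$. This factor changes the integral only by $O(k)$. Since the eigenvalues also agree, the areas are equal. Comparing the residues at $s=1$ gives $\pm e^{\vartheta_0/2}=1$. Hence $\varphi_0'=\varphi_0$, and Theorem \ref{main2} applies. \qed

\end{document}
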